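\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\operatorname{S}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}

\title{The Benedetto--Fickus theorem by a plane rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedetto and Fickus proved in 2003 that every local minimizer of the frame potential is a global minimizer.
Their argument and its later simplifications build a descent direction from a linear dependence among the frame vectors, and then check it by a second-order expansion.
This note gives a short proof that needs neither step: two vectors in different eigenspaces of the frame operator can be rotated without changing the potential, and doing so violates the first-order condition.
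We also give elementary proofs, over both the real and the complex numbers, of the three strengthenings formulated by Mixon, Needham, Shonkwiler, and Villar.
\end{abstract}

\section{Introduction}

A frame represents a vector by a redundant list of inner products, and the most convenient frames are those that behave like orthonormal bases.
Fix $\F\in\{\R,\C\}$.
A matrix $Z=[z_1\cdots z_n]\in\F^{d\times n}$ is called a \textbf{unit norm tight frame} when
\begin{itemize}
\item each column $z_j$ is a unit vector, and
\item the \textbf{frame operator} $ZZ^*=\sum_j z_jz_j^*$ is a scalar matrix.
\end{itemize}
Taking traces shows that the scalar is $\frac nd$.
Frames go back to Duffin and Schaeffer~\cite{DS}, and the unit norm tight ones are valued in coding for their resilience to noise and erasures~\cite{GKK}.

These frames also solve an optimization problem.
Write $\Sph(d,n)$ for the set of matrices in $\F^{d\times n}$ with unit columns, and give $\F^{d\times n}$ the real inner product $\langle X,Y\rangle:=\operatorname{Re}\tr(X^*Y)$, with norm $\|\cdot\|_F$.
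The \textbf{frame potential} of $Z\in\Sph(d,n)$ is
\[
\FP(Z):=\sum_{i,j}|z_i^*z_j|^2=\|Z^*Z\|_F^2=\|ZZ^*\|_F^2.
\]

\begin{proposition}[cf.\ Welch~\cite{Welch}]
\label{prop.welch}
If $Z\in\Sph(d,n)$ has orthonormal columns or is a unit norm tight frame, then $Z$ is a global minimizer of $\FP$.
\end{proposition}

\begin{proof}
Every $Z\in\Sph(d,n)$ has $\tr(Z^*Z)=\tr(ZZ^*)=n$, so expanding the squares gives
\begin{equation}
\label{eq.welch}
\FP(Z)=n+\|Z^*Z-I\|_F^2=\tfrac{n^2}{d}+\|ZZ^*-\tfrac ndI\|_F^2.
\end{equation}
Each hypothesis makes one of these squares vanish.
\end{proof}

Although $\Sph(d,n)$ is not convex, there are no other local minimizers:

\begin{theorem}[Benedetto--Fickus~\cite{BF}]
\label{thm.bf}
Let $d,n\geq1$.
Every local minimizer of $\FP$ on $\Sph(d,n)$ has orthonormal columns or is a unit norm tight frame, and is therefore a global minimizer.
\end{theorem}

The first alternative forces $n\leq d$, the second forces $n\geq d$, and they agree when $n=d$.
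A minimizer exists by compactness, so the theorem also shows that the minimum is $\max\{n,\frac{n^2}{d}\}$ and that unit norm tight frames exist whenever $n\geq d$.

The original proof begins by observing that the columns of a local minimizer are eigenvectors of its frame operator.
It then groups the columns by eigenvalue, shows that the top group is a tight frame for its span, counts dimensions to find a linear dependence in that group, uses the coefficients of the dependence to perturb the group, and expands the potential to second order.
Ambrus's short proof~\cite{Ambrus} takes the same steps in tensor notation.
So does the first of the three proofs by Mixon, Needham, Shonkwiler, and Villar~\cite{MNSV}, in the language of Wirtinger derivatives; their other two use eigensteps and geometric invariant theory.
Massey and Ruiz~\cite{MR} reach the theorem, for arbitrary prescribed norms, by way of majorization.

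We keep the opening observation and drop the five steps that follow it.
In their place, we rotate two columns through a common angle, which leaves the frame operator exactly as it was.
The closest precedent we know is due to Massey, Ruiz, and Stojanoff~\cite[Section~5]{MRS}, who also move two orthogonal frame vectors within their plane, but tune the two speeds and expand the resulting spectrum in order to obtain a strict decrease.
Our two ingredients are familiar separately.
Rotating a tight subframe is a standard way to move among frames with a given frame operator (see, e.g.,~\cite{CMS}), and sliding along a level set in order to reuse the first-order condition is a device that Laurent and von Brecht~\cite{LB} apply to deep linear networks.

Section~\ref{sec.rotation} opens with the complete proof of Theorem~\ref{thm.bf}.
The rest of the note recovers the three strengthenings stated in~\cite{MNSV}.
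The first concerns second-order critical points and follows from the same rotation.
Section~\ref{sec.convex} treats convex functions of the spectrum, including the real case that was left open in~\cite{MNSV}.
Section~\ref{sec.flow} treats gradient flow, where one determinant identity replaces geometric invariant theory and leads to exponential convergence.
These three sections can be read independently, and they use only linear algebra and calculus.

\section{Rotations and tilts}
\label{sec.rotation}

\begin{proof}[Proof of Theorem~\ref{thm.bf}]
The gradient of $X\mapsto\|XX^*\|_F^2$ is $4XX^*X$, so by Lagrange multipliers,
\begin{equation}
\label{eq.star}
\text{each column of a local minimizer is an eigenvector of its frame operator.}
\tag{$*$}
\end{equation}
Let $Z$ be a local minimizer, and put $A:=ZZ^*$.

Suppose two columns $z_i$ and $z_j$ have different eigenvalues.
Then they are orthonormal.
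\textbf{Rotate} them, that is, form $Z(t)$ by replacing them with
\begin{equation}
\label{eq.rotate}
(\cos t)z_i+(\sin t)z_j
\qquad\text{and}\qquad
-(\sin t)z_i+(\cos t)z_j.
\end{equation}
The new pair is an orthonormal basis of the same plane, so it contributes the same orthogonal projection to the frame operator.
Thus $Z(t)\in\Sph(d,n)$ has frame operator $A$, and $\FP(Z(t))=\FP(Z)$.
For small $t>0$, the matrix $Z(t)$ lies in an open set on which this value is the minimum, so $Z(t)$ is a local minimizer too.
But its $i$th column mixes two eigenspaces of $A$, contradicting~\eqref{eq.star}.

Hence all the columns lie in one eigenspace of $A$.
If they span $\F^d$, then $A$ is scalar and $Z$ is a unit norm tight frame.
Otherwise, some unit vector $u$ is orthogonal to all of them.
\textbf{Tilt} any one column $z_j$ to $(\cos t)z_j+(\sin t)u$.
This multiplies its inner products with the other columns by $\cos t$, and so lowers the potential unless they are all zero.
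The columns are therefore orthonormal.
\end{proof}

The same two motions prove more.
Given $\mu_1,\ldots,\mu_n\in\R$, consider the Lagrangian
\[
L(X):=\|XX^*\|_F^2-2\sum_j\mu_j(\|x_j\|^2-1),
\qquad X=[x_1\cdots x_n]\in\F^{d\times n},
\]
whose gradient has $j$th column $4(XX^*-\mu_jI)x_j$.
We call $Z\in\Sph(d,n)$ a \textbf{second-order critical point} if the $\mu_j$ can be chosen so that $\nabla L(Z)=0$ and the Hessian $H:=\nabla^2L(Z)$ satisfies $\langle HY,Y\rangle\geq0$ for every $Y$ in the tangent space
\[
T:=\{[y_1\cdots y_n]:\operatorname{Re}(z_j^*y_j)=0\text{ for all }j\}.
\]
The constraint gradients are linearly independent on $\Sph(d,n)$, so this agrees with the definition in~\cite{MNSV}, and every local minimizer is a second-order critical point.

\begin{theorem}[cf.\ Theorem~1 in~\cite{MNSV}]
\label{thm.socp}
A point of $\Sph(d,n)$ is a second-order critical point of $\FP$ if and only if it is a global minimizer, if and only if it has orthonormal columns or is a unit norm tight frame.
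\end{theorem}

\begin{proof}
By Proposition~\ref{prop.welch}, it suffices to show that the first condition implies the third.
Let $Z$ be a second-order critical point and put $A:=ZZ^*$, so that $Az_j=\mu_jz_j$ for all $j$.
Since $L=\FP$ on $\Sph(d,n)$ and $\nabla L(Z)=0$, the second derivative of $\FP$ along a smooth curve in $\Sph(d,n)$, as it passes through $Z$ with velocity $Y$, equals $\langle HY,Y\rangle$.

Suppose $\mu_i\neq\mu_j$, and let $Y$ be the initial velocity of the rotation~\eqref{eq.rotate}.
The potential is constant along this curve, so $\langle HY,Y\rangle=0$.
The Cauchy--Schwarz inequality for semidefinite forms then gives $\langle HY,V\rangle=0$ for every $V\in T$.
On the other hand, the $i$th column of $\nabla L(Z(t))$ is $4(\mu_j-\mu_i)(\sin t)z_j$, so the $i$th column of $HY$ is $4(\mu_j-\mu_i)z_j$.
Taking $V\in T$ to have $i$th column $z_j$ and all other columns zero gives a contradiction.

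Hence all the $\mu_j$ are equal, and $Z$ is tight if its columns span $\F^d$.
If they do not, then the second derivative of $\FP$ along the tilt of $z_j$ is $-4\sum_{i\neq j}|z_i^*z_j|^2$.
This is nonnegative for every $j$ only if the columns are orthonormal.
\end{proof}

\section{Convexity and intermediate values}
\label{sec.convex}

For a self-adjoint matrix $A$, let $\lambda(A)$ list its eigenvalues from largest to smallest.
The frame potential is the case $f=\|\cdot\|^2$ of the following result.

\begin{theorem}[cf.\ Theorem~2 in~\cite{MNSV}]
\label{thm.convex}
If $f\colon\R^d\to\R$ is convex, then every local minimizer of $\FP_f(Z):=f(\lambda(ZZ^*))$ on $\Sph(d,n)$ is a global minimizer.
\end{theorem}

No symmetry or smoothness is required of $f$; the case $f(x)=\sum_i\varphi(x_i)$ with $\varphi$ strictly convex appears in~\cite{MRS}.
As in~\cite{MNSV}, the plan is to realize a small change of spectrum by a small change of frame.
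Chen and Li~\cite{CL} prove a quantitative result of this kind for self-adjoint matrices with any prescribed diagonal.
For unit norms, a much shorter argument is available: change the singular values freely, and then repair the column norms one at a time.
The repair is a local version of the classical induction that conjugates a traceless matrix to one with zero diagonal (compare~\cite[Lemma~1]{Ambrus}).

\begin{lemma}
\label{lem.repair}
Suppose the columns of $Z\in\Sph(d,n)$ are not orthonormal, and suppose $Y_k\to Z$ in $\F^{d\times n}$ with $\|Y_k\|_F^2=n$.
Then there are $Z_k\in\Sph(d,n)$, defined for all large $k$, such that $Z_kZ_k^*=Y_kY_k^*$ and $Z_k\to Z$.
\end{lemma}

\begin{proof}
Reorder the columns so that $z_1^*z_2\neq0$, and induct on $n\geq2$.
Let $e_1,\ldots,e_n$ be the standard basis of $\F^n$, and define
\[
q(x):=\|Zx\|^2-\|x\|^2,
\qquad
q_k(x):=\|Y_kx\|^2-\|x\|^2.
\]
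The matrix $Z^*Z-I$ is nonzero and has trace zero, so $q$ takes both signs.
Since $q(e_n)=0$, we have $q(e_n+y)+q(e_n-y)=2q(y)$, and so $q$ takes both signs in every ball about $e_n$.
In any one such ball, $q_k$ also takes both signs once $k$ is large, and then it has a zero there by the intermediate value theorem.
Normalizing a zero of $q_k$ nearest to $e_n$, we obtain unit vectors $x_k\to e_n$ with $\|Y_kx_k\|=1$.

Applying Gram--Schmidt to $x_k,e_{n-1},\ldots,e_1$ and reversing the order gives unitary matrices $U_k\to I$ over $\F$ with last column $x_k$.
The matrix $Y_kU_k$ has the same frame operator as $Y_k$, it tends to $Z$, and its last column is a unit vector.
The squared norms of its other columns sum to $n-1$.
If $n=2$, we take $Z_k:=Y_kU_k$.
If $n>2$, we keep the last column and apply the induction hypothesis to the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.convex}]
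Let $Z$ be a local minimizer, take any $W\in\Sph(d,n)$, and put
\[
\lambda_k:=(1-\tfrac1k)\lambda(ZZ^*)+\tfrac1k\lambda(WW^*).
\]
The entries of $\lambda_k$ are nonnegative and nonincreasing, they sum to $n$, and they vanish beyond position $\min\{d,n\}$.
We claim that there are $Z_k\to Z$ in $\Sph(d,n)$ with $\lambda(Z_kZ_k^*)=\lambda_k$ for all large $k$.

If the columns of $Z$ are not orthonormal, fix a singular value decomposition of $Z$, and form $Y_k$ by replacing the singular values with the square roots of the corresponding entries of $\lambda_k$.
Then Lemma~\ref{lem.repair} supplies $Z_k$.
If the columns are orthonormal, put $G_k:=(1-\frac1k)I+\frac1kW^*W$ and $Z_k:=ZG_k^{1/2}$.
Then $Z_k\to Z$, and $Z_k^*Z_k=G_k$ has unit diagonal and has the first $n$ entries of $\lambda_k$ as its eigenvalues.
This proves the claim.

For large $k$, local minimality and convexity now give
\[
\FP_f(Z)\leq\FP_f(Z_k)=f(\lambda_k)\leq(1-\tfrac1k)\FP_f(Z)+\tfrac1k\FP_f(W),
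\]
and so $\FP_f(Z)\leq\FP_f(W)$.
\end{proof}

It matters that we prescribe only the spectrum of the whole frame operator.
The argument in the December 2021 version of~\cite{MNSV} asserts that the \textit{eigensteps} map, which records the spectra of all partial sums $\sum_{i\leq j}z_iz_i^*$, is open onto the polytope of interlacing spectra.
That assertion fails at $[e_1\ e_2\ e_1]\in\Sph(2,3)$, whose eigensteps are the case $\epsilon=0$ of the interlacing sequence
\[
(1,0),\qquad(1+\epsilon,1-\epsilon),\qquad(2+\epsilon,1-\epsilon).
\]
Indeed, if $[x_1\ x_2\ x_3]$ has these eigensteps with $0<\epsilon<1$, then $x_3$ must be a top eigenvector of $x_1x_1^*+x_2x_2^*$.
This forces $|x_1^*x_3|=|x_2^*x_3|$, which is impossible near $[e_1\ e_2\ e_1]$.
The proof above shows that the theorem itself is unaffected.

\section{Determinants and gradient flow}
\label{sec.flow}

Assume $n>d$.
A matrix in $\Sph(d,n)$ is \textbf{full spark} when any $d$ of its columns are linearly independent.
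For $Z\in\Sph(d,n)$, put $A:=ZZ^*$ and $\mu_j:=z_j^*Az_j$, and note that $\tr A=n$ and $\sum_j\mu_j=\FP(Z)$.
The Riemannian gradient $\grad\FP(Z)$ is the tangential part of $4AZ$, so the \textbf{gradient flow} $\dot Z=-\grad\FP(Z)$ reads
\begin{equation}
\label{eq.flow}
\dot z_j=4(\mu_jz_j-Az_j),
\qquad j=1,\ldots,n.
\end{equation}
Solutions exist for all time because $\Sph(d,n)$ is compact.

\begin{theorem}[cf.\ Theorem~3 in~\cite{MNSV}]
\label{thm.flow}
If $n>d$ and $Z(0)\in\Sph(d,n)$ is full spark, then the solution $Z(t)$ of~\eqref{eq.flow} converges to a unit norm tight frame as $t\to\infty$.
Moreover, the limit is full spark and the convergence is exponential.
\end{theorem}

For each $d$-element set $J\subseteq\{1,\ldots,n\}$, let $Z_J$ be the submatrix of columns indexed by $J$, and define
\[
D(Z):=\prod_{|J|=d}\det Z_J.
\]
Thus $Z$ is full spark exactly when $D(Z)\neq0$.
The proof in~\cite{MNSV} rests on semistability under $\operatorname{SL}(d)$, for which a nonvanishing invariant such as $D$ is the classical certificate~\cite{MFK}.
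We simply differentiate the certificate.
(Capacity plays a similar role for a related flow in~\cite{KLLR}.)

\begin{lemma}
\label{lem.det}
Along any solution of~\eqref{eq.flow}, the quantity $|D(Z(t))|$ is nondecreasing.
\end{lemma}

\begin{proof}
We have $\dot Z_J=4(Z_J\operatorname{diag}(\mu_j)_{j\in J}-AZ_J)$, so Jacobi's formula gives
\[
\frac{d}{dt}\det Z_J=4\Big(\sum_{j\in J}\mu_j-n\Big)\det Z_J.
\]
Each index belongs to $\binom{n-1}{d-1}$ of the $\frac nd\binom{n-1}{d-1}$ sets $J$.
By the product rule,
\[
\frac{d}{dt}D(Z)=4\binom{n-1}{d-1}\Big(\FP(Z)-\frac{n^2}{d}\Big)D(Z),
\]
and the coefficient of $D(Z)$ is nonnegative by~\eqref{eq.welch}.
\end{proof}

Next, we bound the gradient from below in terms of $r(Z):=\|ZZ^*-\frac ndI\|_F$.
An explicit bound of this type is due to Casazza, Fickus, and Mixon~\cite{CFM}; compactness gives all that we need.

\begin{lemma}
\label{lem.grad}
If $n>d$ and $K\subseteq\Sph(d,n)$ is a compact set of full spark matrices, then there is $c>0$ such that $\|\grad\FP(Z)\|_F\geq c\,r(Z)$ for all $Z\in K$.
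\end{lemma}

\begin{proof}
For $Z\in K$ and a self-adjoint $B\in\F^{d\times d}$ of trace zero, put
\[
g(Z,B):=4\Big(\sum_j\|Bz_j-(z_j^*Bz_j)z_j\|^2\Big)^{1/2}.
\]
If $B\neq0$, then each eigenspace of $B$ is a proper subspace, so by full spark it contains no more columns of $Z$ than its dimension.
At most $d<n$ columns are then eigenvectors of $B$, and so $g(Z,B)>0$.
By compactness and homogeneity in $B$, there is $c>0$ with $g(Z,B)\geq c\|B\|_F$ for all such $Z$ and $B$.
For $B=ZZ^*-\frac ndI$, this is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.flow}]
By Lemma~\ref{lem.det}, the solution stays in
\[
K:=\{X\in\Sph(d,n):|D(X)|\geq|D(Z(0))|\},
\]
which is a compact set of full spark matrices.
Take $c$ from Lemma~\ref{lem.grad} and write $r(t):=r(Z(t))$.
If $r$ ever vanishes, then the solution is stationary at a unit norm tight frame and we are done.
Otherwise, \eqref{eq.welch} gives $2r\dot r=\frac{d}{dt}\FP(Z)=-\|\dot Z\|_F^2$, and two applications of $\|\dot Z\|_F\geq cr$ yield
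\[
\dot r\leq-\frac c2\|\dot Z\|_F\leq-\frac{c^2}{2}r.
\]
Integrating, we find that
\[
\int_t^\infty\|\dot Z(s)\|_F\,ds\leq\frac2c\,r(t)\leq\frac2c\,r(0)\,e^{-c^2t/2}.
\]
Hence $Z(t)$ converges exponentially to a point of $K$ at which $r=0$, that is, to a full spark unit norm tight frame.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ambrus}
G.~Ambrus, A short proof for the characterisation of tight frames, arXiv:1403.7382 (2014).

\bibitem{BF}
J.~J.~Benedetto, M.~Fickus, Finite normalized tight frames, Adv.\ Comput.\ Math.\ 18 (2003) 357--385.

\bibitem{CMS}
J.~Cahill, D.~G.~Mixon, N.~Strawn, Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames, SIAM J.\ Appl.\ Algebra Geom.\ 1 (2017) 38--72.

\bibitem{CFM}
P.~G.~Casazza, M.~Fickus, D.~G.~Mixon, Auto-tuning unit norm frames, Appl.\ Comput.\ Harmon.\ Anal.\ 32 (2012) 1--15.

\bibitem{CL}
H.~Chen, Y.~Li, On the continuity of Schur--Horn mapping, arXiv:2407.00701 (2024).

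\bibitem{DS}
R.~J.~Duffin, A.~C.~Schaeffer, A class of nonharmonic Fourier series, Trans.\ Amer.\ Math.\ Soc.\ 72 (1952) 341--366.

\bibitem{GKK}
V.~K.~Goyal, J.~Kova\v{c}evi\'{c}, J.~A.~Kelner, Quantized frame expansions with erasures, Appl.\ Comput.\ Harmon.\ Anal.\ 10 (2001) 203--233.

\bibitem{KLLR}
T.~C.~Kwok, L.~C.~Lau, Y.~T.~Lee, A.~Ramachandran, The Paulsen problem, continuous operator scaling, and smoothed analysis, arXiv:1710.02587 (2017).

\bibitem{LB}
T.~Laurent, J.~von Brecht, Deep linear networks with arbitrary loss: All local minima are global, Proc.\ 35th International Conference on Machine Learning (2018).

\bibitem{MR}
P.~Massey, M.~Ruiz, Minimization of convex functionals over frame operators, Adv.\ Comput.\ Math.\ 32 (2010) 131--153.

\bibitem{MRS}
P.~Massey, M.~Ruiz, D.~Stojanoff, Optimal frame completions with prescribed norms for majorization, arXiv:1302.3859 (2013).

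\bibitem{MNSV}
D.~G.~Mixon, T.~Needham, C.~Shonkwiler, S.~Villar, Three proofs of the Benedetto--Fickus theorem, arXiv:2112.02916 (2021).

\bibitem{MFK}
D.~Mumford, J.~Fogarty, F.~Kirwan, Geometric Invariant Theory, 3rd ed., Springer, 1994.

\bibitem{Welch}
L.~R.~Welch, Lower bounds on the maximum cross correlation of signals, IEEE Trans.\ Inform.\ Theory 20 (1974) 397--399.

\end{thebibliography}

\end{document}
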